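\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\TT}{\mathbb T}
\newcommand{\LL}{\mathcal L}
\newcommand{\pat}{\partial_t}
\newcommand{\pax}{\partial_x}
\newcommand{\pah}{\partial_h}

\newtheorem{lem}{Lemma}
\newtheorem{teo}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}{Definition}

\title[The attractor of a nonlocal KS equation]{A short proof of the existence of
an attractor for a nonlocal Kuramoto-Sivashinsky equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Granero-Belinch\'on and Hunter that the
periodic Burgers equation with a fractional diffusion of order in $(1,2]$ and a
backward diffusion of lower order has a compact, connected global attractor.
A weighted integral of the increments of the solution satisfies a logistic
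differential inequality, which bounds the solution in $L^p$, for every finite
$p$, independently of the initial data. Duhamel's formula then gives global
existence and compactness. The same argument covers the whole parameter range,
and it shows that the attractor attracts the entire phase space uniformly.
\end{abstract}

\maketitle

\section{Introduction}
This paper concerns the large time behavior of real solutions $u(x,t)$ of
\begin{equation}\label{KS}
\pat u+\pax\left(\frac12u^2\right)=\LL u,\qquad
\LL=\Lambda^\gamma-\epsilon\Lambda^{1+\delta},
\end{equation}
on the circle $\TT=\RR/2\pi\ZZ$. Here $\Lambda^s$ is the Fourier multiplier with
symbol $|k|^s$, $\Lambda^0$ is the identity, and
\begin{equation}\label{range}
\epsilon>0,\qquad 0<\delta\le1,\qquad 0\le\gamma<1+\delta.
\end{equation}
As in the Kuramoto-Sivashinsky (KS) equation, the operator $\LL$ may amplify low
frequencies, and solutions stay bounded only because the nonlinearity moves
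energy to high frequencies, which are damped.

Granero-Belinch\'on and Hunter \cite[Theorem 6]{GH} proved that, under
\eqref{range}, equation \eqref{KS} has a maximal, connected, compact attractor in
$H^\alpha(\TT)$ for every $\alpha\ge3$. As in \cite{GH}, solutions are understood
to have zero mean. This is necessary, since every constant initial value gives a
solution that is stationary (if $\gamma>0$) or a multiple of $e^t$ (if
$\gamma=0$). Related equations with stronger dissipation were treated in
\cite{FR}, and the steady states of \eqref{KS} are studied in \cite{CGS}.

The proof in \cite{GH} has several stages. Global existence comes from a maximum
principle if $\delta<1$, and from a separate energy argument if $\delta=1$. An
absorbing ball in $L^2$ is found by the background flow method of
\cite{NST,Goodman}, first for odd data and then for general data by translating
the background. For $\delta<1$, a pointwise lower bound for $\Lambda^{1+\delta}$
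turns it into an absorbing ball in $L^\infty$. Higher order energy estimates
complete the argument.

We reprove the attractor theorem (see Theorem~\ref{attractor}) from a single
\emph{a priori} estimate. Let $z=u(x+h,t)-u(x,t)$ and
\begin{equation}\label{defV}
V(t)=\int_0^{2\pi}\!\!\int_\TT(4\pi-h)F(z)\,dx\,dh,\qquad
F(a)=|a|^p+\max\{a,0\}^p .
\end{equation}
This quantity is comparable to $\|u\|_{L^p}^p$. Since $F$ is not even and the
weight decreases in $h$, the Burgers term damps $V$ superlinearly. Since $F''(a)$
is comparable to $|a|^{p-2}$, the linear terms contribute at most a multiple of
$V$. Hence
\[
\frac{dV}{dt}\le AV-BV^{1+1/p},
\]
which bounds $\|u(t)\|_{L^p}$ independently of the data. For large $p$ this norm
is subcritical, and the rest is linear smoothing. There is no background flow,
symmetry reduction, maximum principle or Sobolev energy estimate, and the case
$\delta=1$ needs no separate treatment. The conclusion is also somewhat stronger:
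it holds for all $\alpha>1/2$, and the attraction is uniform over all initial
data. We do not revisit the results of \cite{GH} on analyticity, rough data or
the real line.

The method owes much to earlier work. The increment identity \eqref{KHM} below is
a version, for $p$-th powers, of the modified K\'arm\'an-Howarth-Monin identity of
Goldman, Josien and Otto \cite{GJO}, which is related to the interaction estimate
of Golse and Perthame \cite{GP}. Drivas \cite{Drivas} extended the bound of
\cite{GJO} to higher moments of the increments of Burgers solutions. Closest in
spirit is the recent paper of Ingimarson, Kukavica and Xu \cite{IKX}. They obtain
a data-independent $L^2$ bound for the usual KS equation by adding to the energy a
signed quadratic correction, built from the heat semigroup, that produces a cubic
dissipation. Our bound may also be seen as an integrated form of Oleinik's
one-sided estimate \cite{Oleinik}; one-sided bounds were applied to equations with
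low-frequency instability in \cite{Molinet,Vukadinovic}. The linear terms are
handled by a two-sided inequality of Stroock-Varopoulos type
\cite{Stroock,Varopoulos}. What we add is the functional \eqref{defV}, which
combines these ideas into a closed inequality in every $L^p$. The remaining
arguments are standard \cite{Henry,Temam}, and we include their proofs.

Section~\ref{sec:local} constructs local solutions, and Section~\ref{sec:smooth}
shows that an $L^p$ bound controls all their derivatives. The main estimate is in
Section~\ref{sec:large}, and the attractor is obtained in
Section~\ref{sec:attractor}. The appendix lists the classical facts that we use
and proves a product inequality.

\section{Local existence of solutions}\label{sec:local}
We write $H^s_0$ for the space of real functions in $H^s(\TT)$ with zero mean, and
we fix $\alpha>1/2$. Positive constants $C$, $c$ may depend on $\epsilon$,
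$\gamma$, $\delta$ and on the exponents involved, but not on the solution.

The symbol of $\LL$ is at most $C-\frac\epsilon2|k|^{1+\delta}$. Therefore, for
$s\in\RR$ and $r\ge0$,
\begin{equation}\label{heat}
\|e^{t\LL}f\|_{H^{s+r}}\le Ct^{-r/(1+\delta)}\|f\|_{H^s},\qquad 0<t\le1.
\end{equation}

\begin{defi}
A solution of \eqref{KS} on $[0,T)$ with initial data $u_0\in H_0^\alpha$ is a
function $u\in C([0,T),H^\alpha_0)$ such that
\begin{equation}\label{duhamel}
u(t)=e^{t\LL}u_0-\frac12\int_0^te^{(t-t')\LL}\pax(u^2)(t')\,dt'.
\end{equation}
\end{defi}

Formula \eqref{duhamel} says that \eqref{KS} holds for each Fourier coefficient.
In particular, it can be restarted at any time, and for $\alpha\ge3$ it describes
exactly the classical solutions in $C([0,T),H^\alpha_0)$.

\begin{lem}\label{local}
Each $u_0\in H_0^\alpha$ has a unique maximal solution, defined on an interval
$[0,T_*)$. If $T_*<\infty$, then $\|u(t)\|_{H^\alpha}\to\infty$ as $t\to T_*$. For
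$T<T_*$, the map from the data to the solution in $C([0,T],H_0^\alpha)$ is defined
and continuous near $u_0$.
\end{lem}

\begin{proof}
Let $Y=C([0,T],H_0^\alpha)$ with $T\le1$. Since $H^\alpha$ is an algebra,
\eqref{heat} with $s=\alpha-1$ and $r=1$ gives
\[
\left\|\int_0^te^{(t-t')\LL}\pax(uv)(t')\,dt'\right\|_Y
\le CT^{\delta/(1+\delta)}\|u\|_Y\|v\|_Y .
\]
So, for $\|u_0\|_{H^\alpha}\le R$ and a small time $T=T(R)$, the right-hand side
of \eqref{duhamel} is a contraction on a ball of radius $CR$ in $Y$, and its fixed
point is a Lipschitz function of $u_0$. The same bound, on short intervals, gives
uniqueness. Since $T$ depends only on $R$, the other statements follow by
restarting the solution.
\end{proof}

\section{Instant smoothing}\label{sec:smooth}
The next lemma will serve three purposes: it justifies the calculations in
Section~\ref{sec:large}, rules out blow-up, and provides compactness.

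\begin{lem}\label{smoothing}
Let $p=4/\delta$, and let $u$ be a solution with $\|u(t)\|_{L^p}\le R$ for
$t_0\le t\le t_1$. Then, for all $s\ge0$ and $0<\tau\le1$,
\[
\|u(t)\|_{H^s}\le C(s,\tau,R)\qquad\text{for }t_0+\tau\le t\le t_1.
\]
\end{lem}

\begin{proof}
Put $\kappa=\delta/3$, so that $1/p<\kappa$ and $2\kappa<\delta$. Suppose that
$\|u^2\|_{H^\sigma}\le M$ on an interval $[t_2,t_1]\subset[t_0,t_1]$, where
$\sigma\ge0$. Let $0<\theta\le1$ and $t_2+\theta\le t\le t_1$. Starting
\eqref{duhamel} at time $t-\theta$ and using \eqref{heat}, we get
\[
\|u(t)\|_{H^{\sigma+2\kappa}}
\le C\theta^{-\frac{\sigma+2\kappa}{1+\delta}}\|u(t-\theta)\|_{L^2}
+CM\int_0^\theta r^{-\frac{1+2\kappa}{1+\delta}}\,dr
\le C(\sigma,\theta,R,M).
\]
The product inequality (Lemma~\ref{product}) then gives
\[
\|u^2(t)\|_{H^{\sigma+\kappa}}\le CR\|u(t)\|_{H^{\sigma+2\kappa}}
\le C(\sigma,\theta,R,M).
\]
Thus $u^2$ gains $\kappa$ derivatives after a delay $\theta$. Since $p\ge4$, we can
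begin with $\sigma=0$, $t_2=t_0$ and $M=CR^2$. Repeating the argument $n$ times,
with $n\kappa>s$ and $\theta=\tau/n$, proves the lemma.
\end{proof}

Since $H^\alpha\subset L^\infty$, every solution is therefore locally bounded on
$(0,T_*)$ in every $H^s$. By interpolation it is continuous in every $H^s$, and by
\eqref{KS} it belongs to $C^1((0,T_*),H^s)$ for all $s$.

\section{Large time dynamics}\label{sec:large}
In this section $2<p<\infty$, and $F$ is the function in \eqref{defV}. We write
$X\asymp Y$ if $cY\le X\le CY$. Note that $F\in C^2(\RR)$ and
\begin{equation}\label{F}
F''(a)\asymp|a|^{p-2},\qquad aF'(a)=pF(a),\qquad aF(a)-aF(-a)=|a|^{p+1}.
\end{equation}
We first estimate the linear terms.

\begin{lem}\label{linear}
For every real $z\in C^\infty(\TT)$,
\[
\int_\TT F'(z)\,\LL z\,dx\le C\int_\TT|z|^p\,dx.
\]
\end{lem}

\begin{proof}
Let $\Phi(a)=|a|^{p/2-1}a$ and $v=\Phi(z)\in C^1(\TT)$. We claim that
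\begin{equation}\label{SV}
\int_\TT F'(z)\,\Lambda^sz\,dx\asymp\|\Lambda^{s/2}v\|_{L^2}^2
\qquad\text{for }0\le s\le2.
\end{equation}
For $s=0$ this is $zF'(z)\asymp v^2$. For $s=2$ it follows from an integration by
parts and $F''\asymp(\Phi')^2$.

Let $0<s<2$. For $m>0$ we have
$\int_0^1|\theta a+(1-\theta)b|^m\,d\theta\asymp(|a|+|b|)^m$, because both sides
are continuous, homogeneous of degree $m$, and positive for $(a,b)\ne(0,0)$.
Taking $m=p-2$ and $m=p/2-1$ gives
\begin{equation}\label{scalar}
\big(F'(a)-F'(b)\big)(a-b)\asymp(|a|+|b|)^{p-2}(a-b)^2
\asymp\big(\Phi(a)-\Phi(b)\big)^2 .
\end{equation}
By scaling, $\int_\RR|e^{iky}-1|^2|y|^{-1-s}\,dy=|k|^s/c_s$ for some $c_s>0$.
Writing $D_yf(x)=f(x+y)-f(x)$, we obtain from Parseval's identity
\[
\int_\TT\Lambda^{s/2}f\,\Lambda^{s/2}g\,dx
=c_s\int_\RR\int_\TT D_yf\,D_yg\,dx\,\frac{dy}{|y|^{1+s}}
\]
for real $f,g\in C^1(\TT)$. Apply this to the pairs $(F'(z),z)$ and $(v,v)$. The
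two integrands are comparable by \eqref{scalar}, which proves \eqref{SV}.

Finally, \eqref{SV} with $s=\gamma$ and $s=1+\delta$ yields
\[
\int_\TT F'(z)\,\LL z\,dx
\le\sum_{k\in\ZZ}\big(C|k|^\gamma-c\epsilon|k|^{1+\delta}\big)|\hat v(k)|^2
\le C\|v\|_{L^2}^2,
\]
since $\gamma<1+\delta$. As $v^2=|z|^p$, the lemma follows.
\end{proof}

We can now prove the main estimate.

\begin{teo}\label{Lp}
Assume \eqref{range}, and let $2<p<\infty$. Every solution of \eqref{KS} with
initial data in $H^\alpha_0$ satisfies
\[
\|u(t)\|_{L^p}\le C\left(1+\frac1t\right)\qquad\text{for }0<t<T_*,
\]
where $C$ depends only on $p$, $\epsilon$, $\gamma$ and $\delta$.
\end{teo}

\begin{proof}
\textbf{Step 1: The increments.} Let $z(x,h,t)=u(x+h,t)-u(x,t)$. Since $\LL$
commutes with translations and $\pah z=\pax u(x+h,t)$, we have
\[
\pat z+u\,\pax z+z\,\pah z=\LL z,\qquad \pax u=\pah z-\pax z,
\]
where $u=u(x,t)$ and $\LL$ acts in $x$. We multiply the first equation by $F'(z)$
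and integrate in $x$. By the second equation, the transport term gives
\[
\int_\TT u\,\pax F(z)\,dx=-\int_\TT F(z)(\pah z-\pax z)\,dx
=-\int_\TT F(z)\,\pah z\,dx .
\]
Since $zF'(z)=pF(z)$ and $\pah\big(zF(z)\big)=(p+1)F(z)\,\pah z$, it follows that
\begin{equation}\label{KHM}
\pat\int_\TT F(z)\,dx+\frac{p-1}{p+1}\,\pah\int_\TT zF(z)\,dx
=\int_\TT F'(z)\,\LL z\,dx .
\end{equation}

\textbf{Step 2: Integration in $h$.} Let $\iint$ denote the integral over
$x\in\TT$ and $0<h<2\pi$. We multiply \eqref{KHM} by $4\pi-h$ and integrate by
parts in $h$. There are no boundary terms, because $z=0$ at $h=0$ and at $h=2\pi$.
By Lemma~\ref{linear}, the function $V$ in \eqref{defV} satisfies
\[
\frac{dV}{dt}+\frac{p-1}{p+1}\iint zF(z)\le C\iint|z|^p .
\]
Exchanging the points $x$ and $x+h$ of $\TT$ preserves $\iint$ and changes the
sign of $z$. Hence, by \eqref{F},
\[
\iint zF(z)=\frac12\iint\big(zF(z)-zF(-z)\big)=\frac12\iint|z|^{p+1}.
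\]
Since $V\asymp\iint|z|^p$, H\"older's inequality gives constants $A,B>0$ such that
\begin{equation}\label{logistic}
\frac{dV}{dt}\le AV-BV^{1+1/p}\qquad\text{on }(0,T_*).
\end{equation}

\textbf{Step 3: Conclusion.} Suppose that $V(t)>0$. Since $e^{-At}V$ is
nonincreasing, $V$ is positive on $(0,t]$. There, $W=V^{-1/p}$ is positive and
satisfies $pW'\ge B-AW$. Thus $W(t)\ge(B/A)(1-e^{-At/p})$, and
\[
V(t)^{1/p}\le\frac{A}{B(1-e^{-At/p})}\le\frac AB+\frac{p}{Bt}.
\]
This bound is trivial if $V(t)=0$. Finally, $u$ has zero mean, so
$u=-\frac1{2\pi}\int_0^{2\pi}z\,dh$, and Jensen's inequality gives
$\|u\|_{L^p}^p\le\frac1{2\pi}\iint|z|^p\le V$.
\end{proof}

\begin{teo}\label{global}
Assume \eqref{range}. Every solution of \eqref{KS} with initial data in
$H_0^\alpha$ is global. For all $s\ge0$ and $0<\tau\le1$, there is a constant
$C(s,\tau)$, independent of the data, such that
\[
\|u(t)\|_{H^s}\le C(s,\tau)\qquad\text{for }t\ge\tau .
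\]
\end{teo}

\begin{proof}
For $\tau\le t<T_*$, Theorem~\ref{Lp} with $p=4/\delta$ bounds $\|u\|_{L^p}$ on
$[t-\tau/2,t]$ by $C(1+2/\tau)$. Lemma~\ref{smoothing} then gives the stated bound
at time $t$. Taking $s=\alpha$ and $\tau<T_*$, we conclude from Lemma~\ref{local}
that $T_*=\infty$.
\end{proof}

\section{The attractor}\label{sec:attractor}
By Lemma~\ref{local} and Theorem~\ref{global}, the formula $S(t)u_0=u(t)$ defines
a semigroup of continuous maps of $H_0^\alpha$ into itself. A set $\mathcal B$ is
called invariant if $S(t)\mathcal B=\mathcal B$ for all $t\ge0$.

\begin{defi}
A nonempty, compact, invariant set $\mathcal A\subset H_0^\alpha$ is a maximal (or
global) attractor if it contains every bounded invariant set and
\begin{equation}\label{attract}
\lim_{t\to\infty}\ \sup_{u_0\in\mathcal B}\ \inf_{f\in\mathcal A}
\|S(t)u_0-f\|_{H^\alpha}=0
\end{equation}
for every bounded set $\mathcal B\subset H_0^\alpha$.
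\end{defi}

\begin{teo}\label{attractor}
Assume \eqref{range}. For every $\alpha>1/2$, and in particular for every
$\alpha\ge3$, equation \eqref{KS} has a maximal, connected, compact attractor
$\mathcal A$ in $H^\alpha_0$. Moreover, \eqref{attract} holds with
$\mathcal B=H_0^\alpha$, and $\mathcal A$ is a subset of $C^\infty(\TT)$ that does
not depend on $\alpha$.
\end{teo}

\begin{proof}
Write $X=H_0^\alpha$. By Theorem~\ref{global}, $S(1)X$ lies in a closed ball $K$
of $H_0^{\alpha+1}$, which is a compact, convex subset of $X$. The sets
$K_n=S(n)K$, $n\ge0$, are therefore nonempty, compact and connected. The sets
$S(t)X$ decrease with $t$, and
\[
K_{n+1}\subset S(n+1)X\subset K_n .
\]
Consequently
\[
\mathcal A=\bigcap_{n\ge0}K_n=\bigcap_{t\ge0}S(t)X
\]
is nonempty, compact and connected, and it contains every invariant set. Any open
set containing $\mathcal A$ contains some $K_n$, and hence $S(t)X$ for all
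$t\ge n+1$. This proves \eqref{attract} with $\mathcal B=X$.

To check invariance, fix $t\ge0$. We have $S(t)\mathcal A\subset S(t+r)X\subset
S(r)X$ for all $r\ge0$, so $S(t)\mathcal A\subset\mathcal A$. Conversely, if
$f\in\mathcal A$, then $f\in S(t+n+1)X\subset S(t)K_n$ for every $n$. The nested
compact sets $\{g\in K_n:S(t)g=f\}$ are thus nonempty and have a common point,
which belongs to $\mathcal A$. Hence $S(t)\mathcal A=\mathcal A$.

Finally, $\mathcal A=S(1)\mathcal A$ consists of smooth functions by
Theorem~\ref{global}. It is therefore an invariant subset of $H_0^{\alpha'}$ for
every $\alpha'>1/2$, and so it lies in the attractor in that space. Exchanging
$\alpha$ and $\alpha'$ shows that the two attractors coincide.
\end{proof}

\appendix

\section{Auxiliary results}
Apart from elementary inequalities, we use three classical facts (see
\cite{Taylor,Zygmund}).
\begin{itemize}
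\item For $\alpha>1/2$, $\|f\|_{L^\infty}\le C\|f\|_{H^\alpha}$ and
$\|fg\|_{H^\alpha}\le C\|f\|_{H^\alpha}\|g\|_{H^\alpha}$.
\item Closed balls of $H^{\alpha+1}(\TT)$ are compact in $H^\alpha(\TT)$.
\item (M.~Riesz) For $1<p<\infty$, the partial sums of the Fourier series of
$f\in L^p(\TT)$ have $L^p$ norm at most $C\|f\|_{L^p}$.
\end{itemize}
The following inequality is a weak form of the Kato-Ponce estimate \cite{KP}. We
prove it by the telescoping argument of Meyer \cite{Meyer}.

\begin{lem}\label{product}
Let $2<p<\infty$, $\kappa>1/p$ and $\sigma\ge0$. If
$f\in L^p(\TT)\cap H^{\sigma+\kappa}(\TT)$, then
\[
\|f^2\|_{H^\sigma}\le C\|f\|_{L^p}\|f\|_{H^{\sigma+\kappa}} .
\]
\end{lem}

\begin{proof}
For $j\ge0$, let $f_j$ be the Fourier sum of $f$ over $|k|\le2^j$. Put $f_{-1}=0$
and $d_j=f_j-f_{j-1}$, so that
\[
f^2=\sum_{j\ge0}(f_j+f_{j-1})\,d_j\qquad\text{in }L^1(\TT).
\]
The Cauchy-Schwarz inequality gives $\|d_j\|_{L^\infty}\le C2^{j/2}\|d_j\|_{L^2}$.
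With $1/q=1/2-1/p$, it follows that
\[
\|d_j\|_{L^q}\le\|d_j\|_{L^\infty}^{2/p}\|d_j\|_{L^2}^{1-2/p}
\le C2^{j(1/p-\sigma-\kappa)}\|f\|_{H^{\sigma+\kappa}} .
\]
The $j$-th term of the series has frequencies $|k|\le2^{j+1}$. By H\"older's
inequality and the theorem of M.~Riesz, its $H^\sigma$ norm is at most
\[
C2^{j\sigma}\|f\|_{L^p}\|d_j\|_{L^q}
\le C2^{j(1/p-\kappa)}\|f\|_{L^p}\|f\|_{H^{\sigma+\kappa}},
\]
and this is summable in $j$.
\end{proof}

\end{document}
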